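\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\providecommand{\Z}{\mathbb{Z}}
\providecommand{\N}{\mathbb{N}}
\providecommand{\C}{\mathbb{C}}
\providecommand{\R}{\mathbb{R}}
\providecommand{\Q}{\mathbb{Q}}
\providecommand{\T}{\mathbb{T}}
\providecommand{\E}{\mathop{\mathbb{E}}}
\providecommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fM}{\mathfrak{M}}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}

\begin{document}

\title{On Rado numbers for squares and higher powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there is a constant $C$ such that if $N\geq \exp((2r)^C)$ then every $r$-colouring of $\{1,\dots,N\}$ has a colour class containing distinct $x_1,\dots,x_5$ with $x_1^2+x_2^2+x_3^2+x_4^2=x_5^2$. Apart from the value of $C$ this is best possible. A bound of the same shape holds for all the equations in the theorem of Chow, Lindqvist and Prendiville on Rado's criterion over $k$th powers.
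\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Let $k\geq 2$ and let $c=(c_1,\dots,c_s)$ be a vector of non-zero integers. We write $\mathfrak{R}_{c,k}(r)$ for the least $N$ such that, however $[N]:=\{1,\dots,N\}$ is coloured with $r$ colours, some colour class contains distinct $x_1,\dots,x_s$ with
\begin{equation}\label{eqn.main}
c_1x_1^k+\cdots+c_sx_s^k=0.
\end{equation}
By Rado's theorem \cite{Rad33}, if these numbers are all finite then $c$ satisfies \emph{Rado's criterion}: $\sum_{i\in I}c_i=0$ for some non-empty $I\subset[s]$. Chow, Lindqvist and Prendiville \cite[Theorem 1.3]{CLP21} proved the converse for $s\geq s_0(k)$, where
\begin{equation*}
s_0(2)=5,\quad s_0(3)=8,\quad\text{and}\quad s_0(k)=k(\log k+\log\log k+2+o(1)).
\end{equation*}

This paper concerns the problem, posed in \cite[\S3.2]{CLP21}, of bounding $\mathfrak{R}_{c,k}(r)$ in terms of $r$. When $c_1+\cdots+c_s=0$ one may apply a density theorem to the largest colour class. In this way Browning and Prendiville \cite{BP17} obtain $\mathfrak{R}_{c,2}(r)\leq\exp\exp\exp(O_c(r))$ for $s\geq5$, and Chow \cite{Cho18} treats higher powers with one more exponential. When $c_1+\cdots+c_s\neq0$ there is no density theorem. The proof in \cite{CLP21} then inducts on the number of colours and in general appeals to the multidimensional polynomial Szemer\'edi theorem. The later proofs of Prendiville \cite{Pre21}, for squares, and of Chapman and Chow \cite{CC}, in $(1+o(1))k^2$ variables, use an arithmetic regularity lemma and give no explicit dependence on $r$. By contrast, for linear equations singly exponential bounds are known from work of Cwalina and Schoen \cite{CS17}, recently sharpened by Sanders \cite{San26}. We shall show that higher powers behave in the same way.

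The number of variables enters through one estimate. A natural number is \emph{$R$-smooth} if it has no prime factor larger than $R$. Say that $s$ is \emph{admissible} for $k$ if there are $2\leq p_0<s$ and $\eta\in(0,1]$ such that, with $e(x):=\exp(2\pi ix)$,
\begin{equation}\label{eqn.rest}
\int_0^1\Big|\sum_{x\leq Y}a_xe(\xi x^k)\Big|^{p_0}\dd\xi=O(Y^{p_0-k})
\end{equation}
for all $Y\geq1$ and all $|a_x|\leq1$ supported on the $Y^\eta$-smooth numbers. Parseval's theorem forces $p_0\geq 2k$. Bourgain \cite{Bou89} proved (\ref{eqn.rest}) for $k=2$, $\eta=1$ and any $p_0>4$, so every $s\geq5$ is admissible for squares. In general every $s\geq s_0(k)$ is admissible: this is the restriction estimate for smooth $k$th powers established in \cite{CLP21} from mean value theorems of Wooley.

\begin{theorem}\label{thm.mn}
Suppose that $k\geq2$, that $s$ is admissible for $k$, and that $c\in(\Z\setminus\{0\})^s$ satisfies Rado's criterion. Then
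\begin{equation*}
\mathfrak{R}_{c,k}(r)\leq\exp\big((2r)^{O_{c,k}(1)}\big).
\end{equation*}
\end{theorem}

In fact we find $\exp(-(2r)^{O(1)})N^{s-k}$ monochromatic solutions (Theorem \ref{thm.count}). A count of order $N^{s-k}$ was asked for in \cite[\S3.1]{CLP21}, and was obtained, with an unspecified constant, in the ranges covered by \cite{Pre21} and \cite{CC}.

The shape of the proof is taken from \cite{San26}, which builds on the sparsity-expansion dichotomy of Chapman and Prendiville \cite{CP20}. One keeps a single Bohr set and records, for every colour, a `hereditary' density on its translates. The colour which is popular in the Bohr set itself either contains many solutions or has its record improved, and no record ever gets worse. We measure these densities relative to the $k$th powers. We use the $W$-trick, as in \cite{BP17} and \cite{CLP21}, but no dense model, since that would cost further exponentials. The Kelley--Meka estimate used in \cite{San26} is not available for sets as thin as ours. In its place we prove a restriction estimate for $k$th powers in Bohr sets whose constant does not depend on the rank.

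In \S\ref{sec.toy} we prove a toy version of that estimate. In \S\ref{sec.proof} we prove the estimate itself and run the iteration. The supporting facts are in the appendices.

\subsection{How much room is left?} Suppose that $c_1+\cdots+c_s\neq0$ and put $\zeta:=1/(2\sum_i|c_i|)$. Then (\ref{eqn.main}) has no solution with all the $x_i^k$ in one interval $[y,(1+\zeta)y)$, and colouring by such intervals gives $\mathfrak{R}_{c,k}(r)\geq(1+\zeta)^{r/k}$. For these equations, then, Theorem \ref{thm.mn} shows that $\log\log\mathfrak{R}_{c,k}(r)$ has order exactly $\log r$. We have not tried to optimise the exponent of $r$, and we do not determine it.

\section{The toy}\label{sec.toy}

From now on $k$, $c$, $p_0$ and $\eta$ are fixed. Since $2k\leq p_0<s$ we may also fix
\begin{equation*}
p_0<p_1<p_2<s\quad\text{and}\quad 2/p_1<\gamma<1/k.
\end{equation*}
Implied constants may depend on all of these. For $f:\Z\rightarrow\C$ of finite support and $\xi\in\T:=\R/\Z$ we put $\wh f(\xi):=\sum_nf(n)e(\xi n)$. We write $\ord(u)$ for the order of $u\in\Q/\Z$, and $\cQ_K$ for the set of $u$ of order at most $K$.

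The usual way to apply (\ref{eqn.rest}) is to bound an $s$th moment by a supremum times a lower moment. On a Bohr set of rank $d$ different moments can differ by a factor exponential in $d$, even for the Bohr set itself, and we cannot afford this. In our toy we replace $\T$ by the discrete group $\Q/\Z$, where the difficulty is absent. All that remains of the $k$th powers is the bound $O(\ord(u)^{-\gamma})$ for their normalised Gauss sums. The arguments of this section are Bourgain's \cite{Bou89}.

\begin{proposition}\label{prop.toy}
Suppose that $U\subset\Q/\Z$ is finite and $a:U\rightarrow[0,\infty)$. Then
\begin{equation*}
\sum_{u,u'\in U}a_ua_{u'}\ord(u-u')^{-\gamma}=O\Big(|U|^{1-2/p_1}\sum_{u\in U}a_u^2\Big).
\end{equation*}
\end{proposition}
\begin{proof}
Normalise so that $\sum_ua_u^2=1$. Choose $\gamma'>1$ and $b\in\N$ with $(\gamma/\gamma')(1-1/b)\geq2/p_1$, and let $Q$ be a common denominator for $U$. For $n\in\Z/Q\Z$ put
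\begin{equation*}
\Delta(n):=\sum_{h\mid\gcd(n,Q)}h^{1-\gamma'}\quad\text{and}\quad\Psi(n):=\sum_{u\in U}a_ue(un).
\end{equation*}
If $Qu=0$ then $\E_n\Delta(n)e(un)=\sum_{h\mid Q,\,hu=0}h^{-\gamma'}\geq\ord(u)^{-\gamma'}$. Expanding $\Delta^b$ and collecting the tuples with least common multiple $h$ gives
\begin{equation*}
\E_n\Delta(n)^b\leq\sum_{h\geq1}h^{-\gamma'}\Big(\sum_{h'\mid h}1\Big)^b=O(1).
\end{equation*}
Since $\E_n|\Psi(n)|^2=1$ and $|\Psi|^2\leq|U|$, H\"older's inequality shows that
\begin{equation*}
\sum_{u,u'}a_ua_{u'}\ord(u-u')^{-\gamma'}\leq\E_n\Delta(n)|\Psi(n)|^2=O(|U|^{1/b}).
\end{equation*}
We also have $\sum_{u,u'}a_ua_{u'}\leq|U|$. H\"older's inequality between these two bounds gives $O(|U|^{1-(\gamma/\gamma')(1-1/b)})$ for the sum in the statement.
\end{proof}

\begin{corollary}\label{cor.toy}
Suppose that $|f|\leq\mu$ are finitely supported functions on $\Z$, that $\tau\in[0,1]$, and that $|\wh\mu(u)|\leq C(\ord(u)^{-\gamma}+\tau)$ for all $u\in\cQ_{K^2}$. If $\lambda^2\geq4C^2\tau$ and $\lambda>0$, then every translate of $\cQ_K$ contains $O_C(\lambda^{-p_1})$ points at which $|\wh f|\geq\lambda$.
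\end{corollary}
\begin{proof}
Let $\xi+U$ be the set of such points in $\xi+\cQ_K$. For suitable $|z_u|=1$ we have $\lambda|U|\leq\sum_n\mu(n)|\sum_{u\in U}z_ue(un)|$. By the Cauchy--Schwarz inequality and Proposition \ref{prop.toy},
\begin{equation}\label{eqn.halasz}
\lambda^2|U|^2\leq\wh\mu(0)\sum_{u,u'\in U}|\wh\mu(u-u')|\leq2C^2\big(O(|U|^{2-2/p_1})+\tau|U|^2\big),
\end{equation}
and the result follows on rearranging.
\end{proof}

We shall use the toy on each translate of $\cQ_K$ separately. The point is that a Bohr set can be arranged to have no non-zero rational of small order in its spectrum, and then it is invisible on any one translate.

\section{Proof of Theorem \ref{thm.mn}}\label{sec.proof}

Theorem \ref{thm.mn} is immediate from the following.

\begin{theorem}\label{thm.count}
Under the hypotheses of Theorem \ref{thm.mn} there is $C=C(c,k)$ with the following property. If $N\geq\exp((2r)^C)$ then every $r$-colouring of $[N]$ has a colour class containing at least $\exp(-(2r)^C)N^{s-k}$ solutions of (\ref{eqn.main}) with distinct entries.
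\end{theorem}

\subsection{Notation} Reorder the coefficients so that $c_1+\cdots+c_m=0$; necessarily $m\geq2$. Put $a:=|c_1c_2|$. Let $C_1$ be a large constant, to be chosen in the proof of Lemma \ref{lem.it}, and set
\begin{gather*}
\epsilon:=r^{-C_1},\quad D:=\lceil4r/\epsilon\rceil,\quad\kappa:=\epsilon^2/D,\quad w:=\lceil\epsilon^{-2/\gamma}\rceil,\quad W:=w!,\quad Z:=\exp((Dw)^3),\\
\tau:=\exp(-\log^2Z),\quad L:=\lceil\tau^{-3}\rceil,\quad H:=\exp(\log^4Z),\quad M:=\exp(\log^9Z).
\end{gather*}
Implied constants do not depend on $C_1$. Since empty colour classes may be added, we assume that $r$ is large in terms of all constants, including $C_1$. In particular every natural number of size $O(1)$ divides $W$. We assume $N\geq\exp(\log^3M)$, and \emph{smooth} will mean $N^{\eta/2}$-smooth. These conventions remain in force in the appendices.

Convolutions and norms on $\Z$ use counting measure. We write $\mu_V$ for the uniform probability measure on a finite set $V$, $b\cdot V:=\{bv:v\in V\}$, $e_\xi(n):=e(\xi n)$, and $\|\xi\|$ for the distance from $\xi$ to $\Z$.

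The \emph{Bohr set} with frequencies $\theta\in\T^d$, rank $d$, width $\delta\in(0,1]$ and length $X$ is
\begin{equation*}
B=B(\theta,\delta,X):=\{n\in\Z:|n|\leq X\text{ and }\|\theta_in\|\leq\delta\text{ for all }i\},
\end{equation*}
and $B_\rho:=B(\theta,\rho\delta,\rho X)$. All ranks will be less than $D$. By the pigeonhole principle $|B|\geq\delta^dX$. We call $B$ \emph{regular} if $|B_{1+\rho}|=(1+O(D|\rho|))|B|$ for $|\rho|\leq1/100D$. Every Bohr set has a regular dilate $B_\rho$ with $\rho\in[1/2,1]$; see \cite[\S3]{Bou99}. Given the length $X$, the major arcs are
\begin{equation*}
\fM(K):=\{u+\beta:u\in\cQ_K\text{ and }|\beta|\leq K/X\}.
\end{equation*}
We call $B$ \emph{generic} if $\|z\cdot\theta\|\leq1/HX$ whenever $z\in\Z^d$ has $\|z\|_\infty\leq2L$ and $z\cdot\theta\in\fM(H^5)$.

A \emph{frame} is a pair $(q,B)$ in which $q\in\N$ and $B$ is a generic Bohr set of rank less than $D$, width at least $\kappa^{5D}$, and length $X\in[N^k/M,N^k/Wq^k]$. It stands for the set $q^k\cdot B$. For each frame we fix regular Bohr sets $B^1,B^2,B^3$ such that each term of the sequence $B,B^1,B^2,B^3$ is a dilate of the one before by a factor in $[\kappa/2,\kappa]$. They all have size at least $X/Z$.

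We weight the $k$th powers by putting $\nu(x^k):=kx^{k-1}$ for $x\in\N$ and $\nu:=0$ elsewhere on $\Z$. For $A\subset\N$ let $\nu_A$ be the restriction of $\nu$ to $\{x^k:x\in A\}$. Let $\sigma(t,g)$ be the number of $x$ modulo $g$ with $x^k\equiv t\pmod g$, and when this is non-zero put
\begin{equation*}
\nu_{t,g}(n):=\nu(t+gn)/\sigma(t,g)\quad\text{and}\quad\nu_{A,t,g}(n):=\nu_A(t+gn)/\sigma(t,g).
\end{equation*}
Note that $\nu_{0,g}=\nu$ when $g$ is a $k$th power. Given a frame, the pair $(t,g)$ is \emph{good} if $g=bq^k$ with $b\mid W$, if $4gX\leq t\leq2N^k$, and if $t\equiv x^k\pmod{q^k}$ for some $x$ with $W\gcd(x,q)\mid q$. By Lemma \ref{lem.chart} we then have $\sigma(t,g)=\sigma(t,q^k)>0$.

A set $A'\subset[N]$ is \emph{prepared} for the frame if
\begin{equation}\label{eqn.prep}
W\gcd(x,q)\mid q\quad\text{and}\quad x^k\geq W^2q^kX\quad\text{for all }x\in A'.
\end{equation}
In that case $(x^k+q^ky,bq^k)$ is good whenever $x\in A'$, $y=O(X)$ and $b=O(1)$. The property (\ref{eqn.prep}) persists if $q$ is replaced by a multiple and $q^kX$ does not increase.

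Finally, our version of the hereditary density of \cite{San26} is
\begin{equation*}
S(A';V):=\inf_\mu\max_{t\in\Z}\frac{\nu_{A'}\ast\mu(t)}{\nu\ast\mu(t)},
\end{equation*}
where $\mu$ runs over the probability measures supported on $V$, and $0/0:=0$. It is at most $1$, and it does not decrease when $V$ shrinks.

\subsection{The main iteration lemma} The next lemma, proved in Appendix \ref{ap.exp}, records how the $k$th powers sit inside a generic Bohr set.

\begin{lemma}\label{lem.equi}
Suppose that $(q,B)$ is a frame, $B^*\in\{B^1,B^2,B^3\}$, and $\nu'$ is either $\nu$, or $\nu_{t,g}$ with $(t,g)$ good (the good case).
\begin{enumerate}
\item\label{e1} For $u\in\cQ_{H^2}$ we have $(\nu'\mu_{B^*})^\wedge(u)=O(\ord(u)^{-\gamma}+\tau^{1/2})$.
\item\label{e2} For $\rho=O(\kappa)$ the sum of $\nu'$ over $B^*_{1+\rho}$ is at most $(1+O(\epsilon^2))|B^*|$. In the good case it equals $(1+O(\epsilon^2))|B^*|$.
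\item\label{e3} In the good case $((\nu'-1)\mu_{B^*})^\wedge(\xi)=O(\epsilon^2)$ for all $\xi\in\T$.
\item\label{e4} If $|(\nu'\mu_{B^2})^\wedge(\xi)|\geq\lambda\geq\epsilon$ then there is $u$ of order $O(\lambda^{-1/\gamma})$ with $\|(\xi-u)n\|=O(\epsilon)$ for all $n\in B^3$.
\item\label{e5} The sum of $\nu(y^k)$ over the smooth $y$ with $y^k\in B^2$ is $\Omega(|B^2|)$.
\end{enumerate}
\end{lemma}

Part (\ref{e2}) turns density into hereditary density.

\begin{lemma}\label{lem.large}
Suppose that $(q,B)$ is a frame, $B^*\in\{B^1,B^2\}$, and either $(t,g)$ is good, or $t=0$ and $g$ is a $k$th power. If $\nu_{A',t,g}$ has mean $\alpha$ on $B^*$ then $S(A';g\cdot B^*_\kappa)\geq(1-O(\epsilon^2))\alpha$.
\end{lemma}
\begin{proof}
Let $\mu$ be a probability measure on $B^*_\kappa$. The sum of $\nu_{A',t,g}\ast\mu$ over $B^*_{1+\kappa}$ is at least $\alpha|B^*|$. The sum of $\nu_{t,g}\ast\mu$ over the same set is at most the sum of $\nu_{t,g}$ over $B^*_{1+2\kappa}$, which is at most $(1+O(\epsilon^2))|B^*|$. So the ratio is at least $(1-O(\epsilon^2))\alpha$ at some point.
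\end{proof}

\begin{lemma}[Iteration lemma]\label{lem.it}
Suppose that $(q,B)$ is a frame, $A\subset[N]$ is a set of smooth numbers, and $A'\subset A$ is prepared. Suppose also that $\nu_{A,0,(aq)^k}$ has mean at least $r^{-2}$ on $B^2$, and that $S:=S(A';q^k\cdot B)\geq r^{-2}$. Then either
\begin{enumerate}
\item\label{i1} $A$ contains at least $M^{-O(1)}N^{s-k}$ solutions of (\ref{eqn.main}); or
\item\label{i2} there is a natural $b=O(1)$ and a Bohr set $B'$ with $b\cdot B'\subset B$ such that
\begin{equation*}
S(A';bq^k\cdot B')\geq S+\epsilon/2.
\end{equation*}
The rank of $B'$ exceeds that of $B$ by at most $1$, and its width and length are at least $\kappa^5$ times those of $B$.
\end{enumerate}
\end{lemma}

The proof uses our restriction estimate, Proposition \ref{prop.rest}, which is stated and proved straight afterwards.

\begin{proof}
Put $b_1:=|c_2|$, $b_2:=|c_1|$, $b_i:=a$ for $3\leq i\leq m$, and $b_i:=a^k$ for $i>m$. Then $c_i':=c_ib_i/a$ is a non-zero integer and $c_1',c_2'=\pm1$. Let $V_1=V_2:=B^1$, and $V_i:=B^2$ for $i\geq3$.

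\emph{Choosing a translate.} Let $\mu$ be the average over $i\leq m$ of the uniform measures on $b_iq^k\cdot V_i\subset q^k\cdot B$. There is $t$ with $\nu_{A'}\ast\mu(t)\geq S\,\nu\ast\mu(t)>0$. Since $A'$ is prepared, the pairs $(t+q^ky,bq^k)$ with $y=O(X)$ and $b=O(1)$ are all good, and they share one value of $\sigma$. Put $t_i:=t$ for $i\leq m$ and $t_i:=0$ for $i>m$, and then
\begin{equation*}
\nu_i:=\nu_{t_i,b_iq^k},\qquad F_i:=\begin{cases}\nu_{A',t_i,b_iq^k}&\text{if }i\leq m,\\ \nu_{A,t_i,b_iq^k}&\text{if }i>m,\end{cases}\qquad f_i:=F_i\mu_{V_i},\qquad\alpha_i:=\sum_nf_i(n).
\end{equation*}
By Lemma \ref{lem.equi}(\ref{e2}) each $\alpha_i\leq2$, and $\alpha_1+\cdots+\alpha_m\geq mS-O(\epsilon^2)$. If $\alpha_i\geq S+\epsilon$ for some $i\leq m$ then Lemma \ref{lem.large} gives (\ref{i2}) with $b=b_i$ and $B'=(V_i)_\kappa$. So we may assume that
\begin{equation}\label{eqn.alpha}
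\alpha_i\geq S-m\epsilon\text{ for }i\leq m,\quad\text{and hence}\quad\alpha_i\geq r^{-2}/2\text{ for all }i.
\end{equation}

\emph{Counting.} Let
\begin{equation*}
\Lambda:=|B^1|\sum_{c_1'n_1+\cdots+c_s'n_s=0}f_1(n_1)\cdots f_s(n_s).
\end{equation*}
As $c_1+\cdots+c_m=0$, each non-zero term gives a solution of (\ref{eqn.main}) in $A$ through $x_i^k=t_i+b_iq^kn_i$, and different terms give different solutions. Now $F_i\leq kN^{k-1}$ and $|V_i|\geq N^k/MZ$, so if $\Lambda\geq\frac12\alpha_1\cdots\alpha_s$ then (\ref{i1}) holds. Suppose not.

For $j=1,2$ write $f_j=\alpha_j\mu_{B^1}+\phi_j$. The function $\phi_j$ has sum $0$, and by Lemma \ref{lem.equi}(\ref{e2}) the mass of $|\phi_j|$ outside $B^1_{1-O(\kappa)}$ is $O(\epsilon^2)$. In every non-zero term $\sum_{i\geq3}c_i'n_i\in B^1_{O(\kappa)}$. On expanding, therefore, the part of $\Lambda$ with no $\phi_j$ is $\alpha_1\cdots\alpha_s+O(\epsilon^2)$, and the parts with exactly one $\phi_j$ are $O(\epsilon^2)$. Put
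\begin{equation}\label{eqn.theta}
\Theta(\xi):=\max_{3\leq i\leq s}|\wh{f_i}(c_i'\xi)|\leq2.
\end{equation}
Writing the remaining part as a Fourier integral, and taking $C_1>s$, we find $j\in\{1,2\}$ with
\begin{equation*}
|B^1|\int_\T|\wh{\phi_j}|^2\Theta^{s-2}=\Omega(r^{-2s}).
\end{equation*}
By Proposition \ref{prop.rest} for $f_j$, and Parseval's theorem for $\mu_{B^1}$, the set where $\Theta<\lambda$ contributes $O(\lambda^{s-p_1}+Z^{-1})$. Hence there is $\lambda=r^{-O(1)}$ in $(0,1]$, independent of $C_1$, with
\begin{equation}\label{eqn.mass}
|B^1|\int_{\Theta\geq\lambda}|\wh{\phi_j}|^2=\Omega(r^{-2s}).
\end{equation}
We take $C_1$ large enough that $\lambda^2/4\geq\epsilon$.

\emph{Finding a frequency.} Let $c_*:=|c_3'\cdots c_s'|$ and $\Sigma:=\{\xi:\|c_*\xi n\|\leq1/10\text{ for all }n\in B^3\}$. We claim that $r^{O(1)}$ translates of $\Sigma$ cover $\{\Theta\geq\lambda\}$.

Fix $i\geq3$. Let $\Xi\subset\{|\wh{f_i}|\geq\lambda\}$ be maximal subject to $|(\nu_i\mu_{B^2})^\wedge(\xi-\xi')|\leq\lambda^2/4$ for distinct $\xi,\xi'\in\Xi$. As in (\ref{eqn.halasz}) we have $\lambda^2|\Xi|^2\leq2(2|\Xi|+\lambda^2|\Xi|^2/4)$, so $|\Xi|\leq8\lambda^{-2}$. If $|\wh{f_i}(c_i'\xi)|\geq\lambda$ then, by maximality and Lemma \ref{lem.equi}(\ref{e4}), there are $\xi'\in\Xi$ and $u$ of order $O(\lambda^{-2/\gamma})$ such that $\|(c_i'\xi-\xi'-u)n\|=O(\epsilon)$ on $B^3$. For each of the $r^{O(1)}$ pairs $(\xi',u)$ choose $\xi_0$ with $c_i'\xi_0=\xi'+u$. Then $\xi\in\xi_0+\Sigma$, which proves the claim.

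By (\ref{eqn.mass}) there is therefore $\xi_0$ with $|B^1|\int_{\xi_0+\Sigma}|\wh{\phi_j}|^2\geq r^{-O(1)}$. Let $\mu_3$ be the uniform measure on $c_*\cdot B^3\subset B^1_\kappa$. Since $|\wh{\mu_3}|\geq1/2$ on $\Sigma$, we get
\begin{equation*}
|B^1|\,\|(\phi_je_{\xi_0})\ast\mu_3\|_2^2\geq r^{-O(1)}.
\end{equation*}
For $y\in B^1_{1+\kappa}$ the weight $n\mapsto\nu_j(y+c_*n)$ comes from a good pair, so Lemma \ref{lem.equi}(\ref{e3}) gives
\begin{equation}\label{eqn.local}
\nu_j\ast\mu_3(y)\leq2\quad\text{and}\quad((\nu_j-1)e_{\xi_0})\ast\mu_3(y)=O(\epsilon^2).
\end{equation}
In particular $\|(\phi_je_{\xi_0})\ast\mu_3\|_\infty\leq4/|B^1|$, whence $\|(\phi_je_{\xi_0})\ast\mu_3\|_1\geq r^{-O(1)}$. The exponent here does not depend on $C_1$, and we now fix $C_1$ so large that this lower bound is at least $\epsilon^{1/2}$.

\emph{The increment.} Put $\phi:=(F_j-\alpha_j\nu_j)\mu_{B^1}$, so that $\phi_j-\phi=\alpha_j(\nu_j-1)\mu_{B^1}$. Using the second estimate in (\ref{eqn.local}) on $B^1_{1-\kappa}$, and the first on $B^1_{1+\kappa}\setminus B^1_{1-\kappa}$, we get
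\begin{equation*}
\|(\phi e_{\xi_0})\ast\mu_3\|_1\geq\epsilon^{1/2}-O(\epsilon^2).
\end{equation*}
Let $B'$ be $B^3_\kappa$ with the extra frequency $c_*\xi_0$, and let $\mu'$ be any probability measure on $c_*\cdot B'$. Then $e_{\xi_0}=1+O(\kappa)$ on the support of $\mu'$, and $\|\mu'\ast\mu_3-\mu_3\|_1=O(\epsilon^2)$ by regularity. As $\|\phi\|_1=O(1)$, it follows that
\begin{equation*}
\|\phi\ast\mu'\|_1\geq\|(\phi e_{\xi_0})\ast\mu'\ast\mu_3\|_1-O(\kappa)\geq\epsilon^{1/2}-O(\epsilon^2).
\end{equation*}
By Lemma \ref{lem.equi}(\ref{e2}) the sum of $\phi\ast\mu'$ is $O(\epsilon^2)$, and so is the mass of $|\phi\ast\mu'|$ outside $B^1_{1-\kappa}$. Thus the positive part of $(F_j-\alpha_j\nu_j)\ast\mu'$ has sum at least $\frac13\epsilon^{1/2}|B^1|$ over $B^1_{1-\kappa}$, whereas $\nu_j\ast\mu'$ has sum at most $2|B^1|$ there. So for some $y$ we have
\begin{equation*}
F_j\ast\mu'(y)>\big(\alpha_j+\tfrac18\epsilon^{1/2}\big)\,\nu_j\ast\mu'(y).
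\end{equation*}
Since $\mu'$ was arbitrary, this and (\ref{eqn.alpha}) give (\ref{i2}) with $b=b_jc_*$.
\end{proof}

\begin{proposition}\label{prop.rest}
Suppose that $(q,B)$ is a frame and $f=\nu_{A,t,g}\mu_{B^1}$, where $A\subset[N]$ is a set of smooth numbers and $(t,g)$ is good. For $3\leq i\leq s$ suppose that $f_i=\nu_{A_i,t_i,g_i}\mu_{B^2}$, where $A_i\subset[N]$ is a set of smooth numbers, and either $(t_i,g_i)$ is good, or $t_i=0$ and $g_i$ is a $k$th power. Define $\Theta$ by (\ref{eqn.theta}), with non-zero integers $c_i'=O(1)$. Then
\begin{equation*}
|B^1|\int_{\Theta<\lambda}|\wh f|^2\Theta^{s-2}=O(\lambda^{s-p_1}+Z^{-1})\quad\text{for all }\lambda\in(0,1].
\end{equation*}
\end{proposition}
\begin{proof}
We begin with the crude bounds
\begin{equation}\label{eqn.crude}
\int_\T|\wh f|^{p_2}=O(Z^{p_2}/X)\quad\text{and}\quad\int_\T\Theta^{p_2}=O(Z^{p_2}/X).
\end{equation}
These use only $|B^1|,|B^2|\geq X/Z$, together with Lemma \ref{lem.global} for the good pairs and (\ref{eqn.rest}), with $Y=X^{1/k}\geq N^{1/2}$, for the others. Define $\lambda_0$ by $\lambda_0^{s-p_2}=Z^{-p_2-1}$. By H\"older's inequality and (\ref{eqn.crude}), the set where $\Theta<\lambda_0$ contributes $O(Z^{-1})$.

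Now let $\lambda_0\leq\lambda'\leq1$ and $E:=\{\Theta\geq\lambda'\}$. By (\ref{eqn.crude}) the measure of $E$ is at most $Z^{O(1)}/X$. By Lemma \ref{lem.equi}(\ref{e1}) we may apply Corollary \ref{cor.toy} to each $f_i$, with $K=H$ and with $\tau^{1/2}$ in place of $\tau$. Multiplication by $c_i'$ maps $\cQ_H$ into itself with fibres of size $O(1)$. Hence every translate of $\cQ_H$ meets $E$ in at most $R=O((\lambda')^{-p_1})$ points, and $R\leq Z^{O(1)}$.

We can now apply the large sieve of Lemma \ref{lem.sieve} with $K=Z^{O(1)}$, for which $K^*\leq H$. Together with Lemma \ref{lem.equi}(\ref{e2}) it gives
\begin{equation*}
\int_E|\wh f|^2=O\Big(R^{1-2/p_1}|B^1|^{-2}\sum_{n\in B^1}\nu_{t,g}(n)\Big)=O\big((\lambda')^{2-p_1}/|B^1|\big).
\end{equation*}
So the set where $\lambda'\leq\Theta<2\lambda'$ contributes $O((\lambda')^{s-p_1})$. Summing over those $\lambda'=2^n\lambda_0$ which are less than $\lambda$ completes the proof.
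\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.count}]
Let $A_1,\dots,A_r$ be the sets of smooth numbers in the $r$ colour classes. We construct frames $(q_i,B^{(i)})$, of lengths $X_i$, such that
\begin{equation*}
q_i\mid q_{i+1},\qquad q_{i+1}^kX_{i+1}\leq q_i^kX_i,\qquad\text{and}\qquad q_{i+1}^k\cdot B^{(i+1)}\subset q_i^k\cdot B^{(i)}.
\end{equation*}
We start with $q_0=1$ and the Bohr set of rank $0$, width $1$ and length $N^k/W$.

At each step some colours are \emph{active}; at first none is. When $j$ becomes active it receives a prepared set $A_j'\subset A_j$, which is never changed and so stays prepared. Put $S_{i,j}:=S(A_j';q_i^k\cdot B^{(i)})$ if $j$ is active at step $i$, and $S_{i,j}:=0$ otherwise. By the nesting,
\begin{equation}\label{eqn.mon}
S_{i,j}\leq S_{i+1,j}\leq1\quad\text{for all }i\text{ and }j.
\end{equation}
We shall show that at step $i$ there is a colour $j$ for which one of the following happens:
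\begin{enumerate}
\item\label{d1} $A_j$ contains at least $M^{-O(1)}N^{s-k}$ solutions of (\ref{eqn.main}), and we stop;
\item\label{d2} $j$ becomes active, and $S_{i+1,j}\geq r^{-2}$;
\item\label{d3} $j$ is already active, and $S_{i+1,j}\geq S_{i,j}+\epsilon/2$.
\end{enumerate}
By (\ref{eqn.mon}) each colour is responsible for at most $1+2/\epsilon$ steps of the last two kinds, so we stop after at most $3r/\epsilon<D$ steps.

Write $(q,B)$ for the current frame and $X$ for its length. If $y$ is smooth and $y^k\in B^2$ then $aqy$ is a smooth element of $[N]$. So by Lemma \ref{lem.equi}(\ref{e5}) there is $j$ such that $\nu_{A_j,0,(aq)^k}$ has mean $\Omega(1/r)$ on $B^2$.

If $j$ is active we apply Lemma \ref{lem.it} to $A_j'\subset A_j$. Either we are in case (\ref{d1}), or we obtain $b$ and $B'$ as in that lemma.

If $j$ is not active, put $l:=\lceil3\log_2Z\rceil$. Let $A_j'$ consist of those $aqy\in A_j$ with $y^k\in B^2$, $y^k\geq X/Z^2$, and $\varpi^l\nmid y$ for every prime $\varpi\leq w$. The last two conditions exclude a set of $y$ on which $\nu(y^k)$ has sum $O(X/Z^2+wX/2^l)=O(|B^2|/Z)$. Hence Lemma \ref{lem.large} gives $S(A_j';bq^k\cdot B')\geq r^{-2}$, with $b:=a^k$ and $B':=B^2_\kappa$.

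In either situation write $B'=B(\theta',\delta',X')$, take $l$ as above, and put
\begin{equation*}
h:=bW^{l+1}\quad\text{and}\quad B'':=B\big((h^k/b)\theta',\delta',X/h^kZ^3\big).
\end{equation*}
Then $(qh)^k\cdot B''\subset bq^k\cdot B'\subset q^k\cdot B$. Lemma \ref{lem.generic} gives $h'$ and a generic $B^{(i+1)}$ with $(h')^k\cdot B^{(i+1)}\subset B''$, and we put $q_{i+1}:=qhh'$. A newly defined $A_j'$ satisfies (\ref{eqn.prep}) for this pair, because $aqW^{l+1}\mid q_{i+1}$ and $W^2q_{i+1}^kX_{i+1}\leq W^2q^kX/Z^3\leq q^kX/Z^2$. So we are in case (\ref{d2}) or (\ref{d3}).

In one step the rank grows by at most $1$, the width shrinks by a factor of at most $\kappa^{-5}$, and the length shrinks by a factor of at most $\exp(O(\log^7Z))$. There are fewer than $D\leq\log Z$ steps, so all the pairs constructed are indeed frames.

It remains to remove the solutions with a repeated entry. Put $p:=\max\{p_0,s-2\}<s$, and note that (\ref{eqn.rest}) also holds with exponent $p$. Fixing the repeated value and using H\"older's inequality, the number of such solutions in smooth elements of $[N]$ is
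\begin{equation*}
O\big(N\cdot N^{(p-k)(s-2)/p}\big)=O\big(N^{s-k-(1-2k/s)}\big).
\end{equation*}
As $s>2k$ and $N\geq\exp(\log^3M)$, this is negligible beside the count in (\ref{d1}). Finally $\log M$ is at most a fixed power of $r$, and the theorem follows.
\end{proof}

\appendix

\section{Generic Bohr sets}\label{ap.bohr}

Genericity is cheap because we never change coordinates on the torus. The number of corrections needed is controlled by the familiar bound for the size of a dissociated set.

\begin{lemma}\label{lem.generic}
Suppose that $B=B(\theta,\delta,X)$ has rank $d<D$. Then there are $h\in\N$ and $X'\geq X\exp(-O(\log^7Z))$ with $h^kX'\leq X$ such that $B':=B(h^k\theta,\delta,X')$ is generic. In particular $h^k\cdot B'\subset B$.
\end{lemma}
\begin{proof}
Suppose that $z$ witnesses the failure of genericity, and write $z\cdot\theta=u+\beta$ with $h:=\ord(u)\leq H^5$ and $|\beta|\leq H^5/X$. Replace $\theta$ by $h^k\theta$ and $X$ by $X/h^kH^7$. After this $X\|z\cdot\theta\|\leq H^{-2}$, and no quantity $X\|z'\cdot\theta\|$ has increased. Repeat, to obtain witnesses $z_1,z_2,\dots$.

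If $n\leq H$ then $z_n$ is not a $\{-1,0,1\}$-combination of $z_1,\dots,z_{n-1}$, since otherwise $X\|z_n\cdot\theta\|\leq nH^{-2}\leq H^{-1}$ at the time it was chosen. So the subset sums of $z_1,\dots,z_n$ are distinct, and $2^n\leq(4nL+1)^D$. The process therefore ends after $O(\log^3Z)$ steps, each of which divides the length by at most $H^{O(1)}$.
\end{proof}

Given a frame, call $\psi:\Z\rightarrow[0,\infty)$ \emph{tame} if, for every $J=[-\rho X,\rho X]\cap\Z$ with $\kappa^4\leq\rho\leq1$,
\begin{equation*}
\E_{n\in J}\psi(n)=O(1),\quad\text{and}\quad\sum_{n\in J}\psi(n)e(\xi n)=O(XH^{-\Omega(1)})\text{ for all }\xi\notin\fM(H^2).
\end{equation*}
The constant function $1$ is tame. Exponential sums of tame weights over a generic Bohr set factorise.

\begin{lemma}\label{lem.factor}
Suppose that $(q,B)$ is a frame and $\xi\in\T$. Then there is $\xi'\in\T$, equal to $\xi$ if $\xi\in\fM(H^2)$, such that for all tame $\psi$ and all $\kappa^4\leq\rho\leq1$, with $J$ as above,
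\begin{equation*}
\sum_{n\in B_\rho}\psi(n)e(\xi n)=\Big(\E_{n\in J}\psi(n)e(\xi'n)\Big)\sum_{n\in B_\rho}e((\xi-\xi')n)+O\big(|B_{(1+4\tau)\rho}\setminus B_{(1-4\tau)\rho}|+\tau X\big).
\end{equation*}
\end{lemma}
\begin{proof}
Let $\Phi(x)=\sum_{\|z\|_\infty\leq L}a_ze(z\cdot x)$ be a trigonometric polynomial on $\T^d$ with $|a_z|\leq1$. It has at most $\exp(O(\log^3Z))$ terms, so errors of $O(XH^{-\Omega(1)})$ in each term total $O(\tau X)$. We first choose $\xi'$, independently of $\Phi$, so that
\begin{equation}\label{eqn.trig}
\sum_{n\in J}\psi(n)\Phi(n\theta)e(\xi n)=\Big(\E_{n\in J}\psi(n)e(\xi'n)\Big)\sum_{n\in J}\Phi(n\theta)e((\xi-\xi')n)+O(\tau X).
\end{equation}
If no $\xi+z\cdot\theta$ with $\|z\|_\infty\leq L$ lies in $\fM(H^2)$, take $\xi':=\xi$; both sides are then $O(\tau X)$.

Otherwise take $\xi':=\xi+z_0\cdot\theta\in\fM(H^2)$, with $z_0=0$ if possible, and compare the terms indexed by $z$. If $(z-z_0)\cdot\theta\in\fM(H^5)$ then $\|(z-z_0)\cdot\theta\|\leq1/HX$ by genericity, and both terms are $a_z\sum_{n\in J}\psi(n)e(\xi'n)+O(X/H)$. If not, then $\xi+z\cdot\theta\notin\fM(H^2)$ and $\|(z-z_0)\cdot\theta\|>H^5/X$, so both terms are $O(XH^{-\Omega(1)})$. This proves (\ref{eqn.trig}).

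Write $\|x\|:=\max_i\|x_i\|$ on $\T^d$. Let $\Phi$ and $\Phi^*$ be the Fej\'er means of degree $L$ of the indicators of $\{\|x\|\leq\rho\delta\}$ and $\{|\|x\|-\rho\delta|\leq2\tau\rho\delta\}$ respectively. The Fej\'er kernel has mass $O(D/L\tau\rho\delta)$ outside $\{\|x\|\leq\tau\rho\delta\}$, and this is at most $\tau$. Hence for $n\in J$,
\begin{equation*}
|1_{B_\rho}(n)-\Phi(n\theta)|\leq\Phi^*(n\theta)+\tau\leq1_{B_{(1+4\tau)\rho}\setminus B_{(1-4\tau)\rho}}(n)+2\tau.
\end{equation*}
So we may replace $\Phi(n\theta)$ by $1_{B_\rho}(n)$ on the right of (\ref{eqn.trig}) at the stated cost. We may do the same on the left, by applying (\ref{eqn.trig}) to $\Phi^*$ with $\xi=0$.
\end{proof}

\section{Exponential sums}\label{ap.exp}

A frame is fixed throughout this appendix and the next. We use two quantitative forms of Weyl's theorem from \cite[Proposition 4.3 and Lemma 4.5]{GT12}. Let $P(y)=\sum_{j\leq k}a_jy^j$ be real and $0<\lambda<1/2$.
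\begin{itemize}
\item[(W1)] If $|\sum_{0\leq y<Y}e(P(y))|\geq\lambda Y$, then some natural $h\leq\lambda^{-O(1)}$ has $\|ha_j\|\leq\lambda^{-O(1)}Y^{-j}$ for $1\leq j\leq k$.
\item[(W2)] If $\zeta\leq\lambda/4$ and $\|P(y)\|\leq\zeta$ for at least $\lambda Y$ values $y\in[Y]$, then some natural $h\leq\lambda^{-O(1)}$ has $\|ha_k\|\leq\zeta\lambda^{-O(1)}Y^{-k}$.
\end{itemize}

The first lemma is the $W$-trick.

\begin{lemma}\label{lem.chart}
Suppose that $(t,g)$ is good. Then $\sigma(t,g)=\sigma(t,q^k)$, and the solutions of $x^k\equiv t\pmod g$ form a union of classes modulo some $Q\mid g$. For every solution $x$ the polynomial $P(y):=((x+Qy)^k-t)/g=\sum_ja_jy^j$ has integer coefficients, with $\gcd(a_1,Wa_k)=1$ and $W\mid a_j$ for $j\geq2$. The weight $\nu_{t,g}$ is the average over these classes of the weight giving mass $P'(y)$ to $P(y)$ whenever $x+Qy>0$.
\end{lemma}
\begin{proof}
Write $g=bq^k$. All solutions $x$ have the same value of $d_0:=\gcd(x,q)$, since $d_0^k=\gcd(t,q^k)$. Write $q=d_0q_1$ and $x=d_0x_1$, so that $W\mid q_1$ and $\gcd(x_1,q_1)=1$. With $Q:=bd_0q_1^k/k$ we find
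\begin{equation*}
a_j=\binom kjx_1^{k-j}\frac{(bq_1^k)^{j-1}}{k^j}\quad\text{for }1\leq j\leq k.
\end{equation*}
Thus $a_1=x_1^{k-1}$. Since $k^2\mid W$, the $a_j$ with $j\geq2$ are multiples of $W$. Every prime factor of $Wa_k$ divides $q_1$, and hence does not divide $a_1$. In particular the solutions are periodic modulo $Q$. There are $\sigma(t,g)Q/g$ classes, which gives the description of $\nu_{t,g}$.

Finally, the polynomials belonging to the pair $(t,q^k)$ permute the residues modulo $b$, because $b\mid W$. So a proportion $1/b$ of the solutions modulo $q^k$ are solutions modulo $bq^k$. This says that $\sigma(t,bq^k)=\sigma(t,q^k)$.
\end{proof}

It is important that the constants in the next lemma do not depend on $t$ or $g$.

\begin{lemma}\label{lem.weyl}
There is a constant $\iota>0$ such that the following holds. Suppose that $\nu'=\nu$ and $J_0=[1,2X]$, or that $\nu'=\nu_{t,g}$ with $(t,g)$ good and $J_0=[-2X,2X]$. Then there is $G:\Q/\Z\rightarrow\C$ with $G(0)=1$ and $G(u)=O(\ord(u)^{-\gamma})$ such that, for all $2\leq K\leq N^\iota$ and all intervals $J\subset J_0$,
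\begin{equation*}
\sum_{n\in J}\nu'(n)e(\xi n)=\begin{cases}G(u)\sum_{n\in J}e(\beta n)+O(XN^{-1/2})&\text{if }\xi=u+\beta,\ u\in\cQ_K,\ |\beta|\leq K/X,\\ O(XK^{-\iota})&\text{if }\xi\notin\fM(K).\end{cases}
\end{equation*}
In the good case $G(u)=0$ whenever $1<\ord(u)\leq w$.
\end{lemma}
\begin{proof}
By averaging it is enough to treat the weight giving mass $P'(y)$ to $P(y)$, where $P(y)=y^k$ or $P$ is as in Lemma \ref{lem.chart}. The relevant $y$ lie in an interval, of length $Y$ say, on which $P'$ is positive, increasing, $O(N^{k-1})$, and $O(X/Y)$. In the good case $P'$ has order exactly $X/Y$ there, since $t\geq4gX$; in particular $Y=\Omega(N/M)$.

Let $G(u)$ be the mean of $e(uP(y))$ over a period. The non-constant coefficients of $P$ have no common factor, so Hua's estimate \cite[Theorem 7.1]{Vau97} gives $G(u)=O(\ord(u)^{-\gamma})$. In the good case $P$ permutes the residues modulo any divisor of $W$, which gives the last assertion.

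On the major arcs the function $P'(y)e(\beta P(y))$ has total variation $O(KN^{k-1})$. Comparing its sum over each class modulo $\ord(u)$ with an integral gives the first estimate, with error $O(K^2N^{k-1})=O(XN^{-1/2})$.

Now suppose that the sum has modulus at least $\lambda X$, where $N^{-\iota}\leq\lambda<1/2$. By partial summation $e(\xi P(y))$ has sum of modulus $\Omega(\lambda Y)$ over some subinterval. Translate $y$ so that this subinterval starts at $0$. By (W1) there is $h\leq\lambda^{-O(1)}$ with $\|h\xi a_j\|\leq\lambda^{-O(1)}Y^{-j}$ for $1\leq j\leq k$. We claim that
\begin{equation*}
\|h\xi\|\leq\lambda^{-O(1)}/X,
\end{equation*}
which gives the second estimate once $\iota$ is small. For $\nu'=\nu$ the claim is the case $j=k$.

In the good case write $h\xi a_k=n_0+\zeta$ with $n_0\in\Z$ and $|\zeta|\leq\lambda^{-O(1)}Y^{-k}$. As $a_1=O(N^{k-1})$, both $|\zeta a_1/a_k|$ and $\|h\xi a_1\|$ are at most $\lambda^{-O(1)}M^k/N$. Since $a_k\leq M^k$, this is less than $1/2a_k$ when $\iota$ is small. Hence $\|n_0a_1/a_k\|<1/a_k$, so $a_k\mid n_0a_1$, and so $a_k\mid n_0$. It follows that
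\begin{equation*}
\|h\xi\|\leq|\zeta|/a_k=\|h\xi a_1\|/a_1\leq\lambda^{-O(1)}/a_1Y.
\end{equation*}
Since $a_1=P'(0)$ has order $X/Y$, the claim follows.
\end{proof}

To find smooth numbers we use a bilinear weight. For $y\leq N$ let $\omega(y)$ be the number of ways of writing $y=\varpi v$ with $v$ smooth and $\varpi$ a prime in $(N^{\eta/4},N^{\eta/2}]$. Then $\omega=O(1)$ and $\omega$ is supported on smooth numbers. Put $\nu^\omega(y^k):=\omega(y)\nu(y^k)$ for $y\leq N$, and $\nu^\omega:=0$ elsewhere.

\begin{lemma}\label{lem.smooth}
The weight $\nu^\omega$ is tame, and has mean $\Omega(1)$ on $[-\rho X,\rho X]$ for $\kappa^4\leq\rho\leq1$.
\end{lemma}
\begin{proof}
Put $Y:=X^{1/k}$ and $\mathcal L:=\log N$. If $N^{3/4}\leq Y'\leq N$ then, by Dickman's theorem, for each of our primes $\varpi$ there are $\Omega(Y'/\varpi)$ smooth $v\in(Y'/2\varpi,Y'/\varpi]$. Since $\sum_\varpi1/\varpi=\Omega(1)$, the lower bound follows. The upper bound on the mean is inherited from $\nu$. By partial summation it remains to show that
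\begin{equation*}
\mathcal S:=\sum_{y\leq Y'}\omega(y)e(\xi y^k)=O(YH^{-\Omega(1)})\quad\text{for }Y'\leq Y\text{ and }\xi\notin\fM(H^2).
\end{equation*}

Suppose that $|\mathcal S|\geq\lambda\mathcal LY$, where $\lambda<1/2$ is at least a small negative power of $N$. Some range $U<\varpi\leq2U$ contributes $\Omega(\lambda Y)$; put $V:=Y/U\geq N^{1/4}$. By the Cauchy--Schwarz inequality in $v$,
\begin{equation*}
\sum_{U<x,x'\leq2U}\Big|\sum_{v\leq Y'/\max\{x,x'\}}e\big(\xi(x^k-(x')^k)v^k\big)\Big|=\Omega(\lambda^2U^2V).
\end{equation*}
By (W1) and the pigeonhole principle there are $x'$ and $h\leq\lambda^{-O(1)}$ such that $\|h\xi(x^k-(x')^k)\|\leq\lambda^{-O(1)}V^{-k}$ for at least $\lambda^{O(1)}U$ values of $x$. Then (W2) gives $\xi\in\fM(\lambda^{-O(1)})$. Thus $\mathcal S=O(\mathcal LYK^{-\Omega(1)})$ off $\fM(K)$, for $K$ up to a small power of $N$. Taking $K=\max\{H^2,\mathcal L^C\}$ for a large constant $C$, we are done unless $\xi\in\fM(\mathcal L^C)\setminus\fM(H^2)$.

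In that case $H^2<\mathcal L^C$, and $\xi=u+\beta$ with $h:=\ord(u)\leq\mathcal L^C$, $|\beta|X\leq\mathcal L^C$ and $\max\{h,|\beta|X\}>H^2$. Fix $v$. By the Siegel--Walfisz theorem the sum over $\varpi$ is
\begin{equation*}
G^*(uv^k)\int\frac{e(\beta v^kx^k)}{\log x}\dd x+O\big(Y\mathcal L^{-C-1}/v\big).
\end{equation*}
Here the integral is over the range of $\varpi$, and $G^*(u')$ is the mean of $e(u'x^k)$ over the units modulo $\ord(u')$. The integral is $O(Y(1+|\beta|X)^{-1/k}/v\mathcal L)$. Also $G^*(u')=O(\ord(u')^{-1/3})$ by \cite[Lemma 8.5]{Hua65}, and $\ord(uv^k)\geq\max\{1,h/\gcd(h,v)^k\}$, so $G^*(uv^k)=O(\gcd(h,v)h^{-1/3k})$. Summing over $v\leq Y$ and using the divisor bound gives
\begin{equation*}
\mathcal S=O\big(Yh^{-1/4k}(1+|\beta|X)^{-1/k}+Y\mathcal L^{-C}\big)=O(YH^{-\Omega(1)}).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.equi}]
By Lemma \ref{lem.weyl} with $K=H^2$ the weight $\nu'$ is tame, so Lemma \ref{lem.factor} applies. By regularity its error term is $O(\tau^{1/2}|B^*|)$ for $B^*$, and $O(\epsilon^2|B^*|)$ for $B^*_{1+O(\kappa)}$. Parts (\ref{e1}) and (\ref{e2}) follow on taking $\xi=u$ and $\xi=0$ and evaluating the mean over $J$ by Lemma \ref{lem.weyl}.

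For (\ref{e3}) apply Lemma \ref{lem.factor} to $\nu'$ and to $1$, and subtract. It is then enough to show that $\E_{n\in J}(\nu'(n)-1)e(\xi'n)=O(\epsilon^2)$ for every $\xi'$. On the arc of $\fM(H^2)$ about $0$ the two main terms cancel. Elsewhere the mean of $e(\xi'n)$ is $O(Z/H)$, and the mean of $\nu'(n)e(\xi'n)$ is $O(w^{-\gamma})=O(\epsilon^2)$.

For (\ref{e4}), Lemma \ref{lem.factor} shows that both $|\E_{n\in J}\nu'(n)e(\xi'n)|$ and $|\wh{\mu_{B^2}}(\xi-\xi')|$ are $\Omega(\lambda)$. By Lemma \ref{lem.weyl} the first bound gives $\xi'=u+\beta$ with $\ord(u)=O(\lambda^{-1/\gamma})$ and $\beta=O(1/\lambda|J|)$. Hence $|\beta n|=O(\kappa/\lambda)$ on $B^3$. Translation by $n\in B^3$ changes $\mu_{B^2}$ by $O(\epsilon^2)$ in $\ell_1$, so the second bound gives $\|(\xi-\xi')n\|=O(\epsilon^2/\lambda)$. Adding these proves (\ref{e4}).

Part (\ref{e5}) follows from Lemma \ref{lem.factor}, with $\psi=\nu^\omega$ and $\xi=0$, and Lemma \ref{lem.smooth}.
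\end{proof}

\section{A large sieve along the rationals}\label{ap.sieve}

Here we transfer Proposition \ref{prop.toy} to the circle. The conclusion depends on the number of points of $E$ in a translate of $\cQ_{K^*}$, and not on the measure of $E$. This is why the rank does not appear in Proposition \ref{prop.rest}.

\begin{lemma}\label{lem.sieve}
Suppose that $(t,g)$ is good, $2\leq K\leq\exp(\log^{2/5}N)$ and $1\leq R\leq K$, and put $K^*:=K^{\lceil\log2K\rceil/\iota}$. Suppose that $E\subset\T$ has measure at most $K/X$ and meets every translate of $\cQ_{K^*}$ in at most $R$ points. Then for every $\phi$ supported on $[-X,X]$,
\begin{equation*}
\int_E|(\phi\nu_{t,g})^\wedge|^2=O\Big(R^{1-2/p_1}\sum_n|\phi(n)|^2\nu_{t,g}(n)\Big).
\end{equation*}
\end{lemma}
\begin{proof}
Let $v(n):=\max\{0,1-|n|/2X\}$. Then $v\geq1/2$ on $[-X,X]$, $\wh v\geq0$ and $\int_\T\wh v=1$. By duality it suffices to show that, for $\psi$ supported on $E$ with $\int|\psi|^2=1$, the quantity
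\begin{equation}\label{eqn.dual}
\sum_nv(n)\nu_{t,g}(n)\Big|\int\psi(\xi)e(\xi n)\dd\xi\Big|^2=\iint\psi(\xi)\overline{\psi(\xi')}(v\nu_{t,g})^\wedge(\xi-\xi')\dd\xi\dd\xi'
\end{equation}
is $O(R^{1-2/p_1})$. Put $K_1:=K^{1/\iota}$. Since $v$ is an average of indicators of intervals, Lemma \ref{lem.weyl} gives
\begin{equation*}
|(v\nu_{t,g})^\wedge(\xi)|=O\Big(\sum_{u\in\cQ_{K_1}}\ord(u)^{-\gamma}\wh v(\xi-u)+X/K\Big).
\end{equation*}
The last term contributes $O(1)$ to (\ref{eqn.dual}), because $(\int|\psi|)^2\leq K/X$. The rest contributes at most a constant times
\begin{equation*}
\int\wh v(\beta)\int|\psi(\xi)|\sum_{u\in\cQ_{K_1}}\ord(u)^{-\gamma}|\psi(\xi-u-\beta)|\dd\xi\dd\beta.
\end{equation*}
Fix $\beta$ and put $E':=E\cup(E+\beta)$. The inner integral is at most the norm of the self-adjoint operator $T$ on $L_2(E')$ given by
\begin{equation*}
Tf(\xi):=\sum_{u\in\cQ_{K_1},\ \xi-u\in E'}\ord(u)^{-\gamma}f(\xi-u).
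\end{equation*}

Let $n:=\lceil\log2K\rceil$. By Schur's test $\|T\|^n=\|T^n\|\leq\sup_{\xi\in E'}T^n1(\xi)$. A sum of at most $n$ elements of $\cQ_{K_1}$ lies in $\cQ_{K^*}$. So $T^n1(\xi)$ is a row sum of the $n$th power of the matrix that $T$ defines on $E'\cap(\xi+\cQ_{K^*})$. This set has at most $2R$ points, and by Proposition \ref{prop.toy} the matrix has norm $O(R^{1-2/p_1})$. Hence
\begin{equation*}
\|T\|\leq(2R)^{1/2n}\cdot O(R^{1-2/p_1})=O(R^{1-2/p_1}).\qedhere
\end{equation*}
\end{proof}

The same lemma makes (\ref{eqn.rest}) uniform over good pairs.

\begin{lemma}\label{lem.global}
Suppose that $(t,g)$ is good, $A\subset[N]$ is a set of smooth numbers, and $F$ is supported on $[-X,X]$ with $|F|\leq\nu_{A,t,g}$. Then $\int_\T|\wh F|^{p_2}=O(X^{p_2-1})$.
\end{lemma}
\begin{proof}
Up to a unimodular factor, $\wh F(g\xi)$ has the form $\sum_{x\in A}a_xe(\xi x^k)$ with $|a_x|\leq kN^{k-1}$. By (\ref{eqn.rest}), therefore,
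\begin{equation*}
\int_\T|\wh F|^{p_0}=O(N^{k(p_0-1)})=O((MX)^{p_0-1}).
\end{equation*}
Define $\lambda_1$ by $\lambda_1^{p_2-p_0}=M^{1-p_0}$. The set where $|\wh F|<\lambda_1X$ then contributes $O(X^{p_2-1})$.

Let $\lambda_1\leq\lambda\leq1$ and $E:=\{|\wh F|\geq\lambda X\}$, and put $K:=C\lambda^{-p_1}$ for a large constant $C$. As $K\leq M^{O(1)}$ and $\log M\leq\log^{1/3}N$, this $K$ is allowed in Lemma \ref{lem.sieve}, and $(K^*)^2\leq N^\iota$. By Lemma \ref{lem.weyl} we may apply Corollary \ref{cor.toy} to $F/X$, with $\mu=\nu_{t,g}1_{[-X,X]}/X$ and with $N^{-1/2}$ in place of $\tau$. Thus every translate of $\cQ_{K^*}$ meets $E$ in $O(\lambda^{-p_1})$ points.

By Lemma \ref{lem.sieve}, any $E'\subset E$ of measure at most $K/X$ has $\int_{E'}|\wh F|^2=O(\lambda^{2-p_1}X)$. It therefore has measure $O(\lambda^{-p_1}/X)$, with a constant independent of $C$. For large $C$ this rules out a subset of measure exactly $K/X$, so $E$ itself has measure $O(\lambda^{-p_1}/X)$. Since $|\wh F|=O(X)$ and $p_1<p_2$, summing over dyadic $\lambda$ gives the result.
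\end{proof}

\end{document}
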